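\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{M}_\circ}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\title[The Weyl group action on unbounded $\g$-laminations]{The Weyl group action on unbounded $\g$-laminations around punctures}
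\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Weyl group action at punctures on unbounded $\g$-laminations for any simple Lie algebra $\g$, extending the $\fsl_3$-case treated by Ishibashi--Kano. We describe the action by a local rule on ends, and show that the points of an orbit are distinguished by the tropicalized Casimir map. We then determine how the walls of the Weyl chambers meet the clusters. This proves the $P$-cluster conjecture of Fraser--Pylyavskyy, together with its analogue in every type. Finally, for surfaces with boundary, we show that the product of the Weyl groups is exactly the kernel of the action of the cluster modular group on bounded laminations modulo peripheral loops.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a marked surface with set of punctures $\bP$, and let $\g$ be a simple Lie algebra with Weyl group $W$. The space $\cL^x(\Sigma,\bQ)$ of \emph{rational unbounded $\g$-laminations} is the set of rational tropical points of the moduli space of framed local systems on $\Sigma$. It carries the \emph{tropicalized Casimir map} $\theta$, which assigns a coweight to each puncture, and the tropicalized Goncharov--Shen action of $\bW:=W^{\bP}$.

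For $\g=\fsl_3$, Ishibashi--Kano realized the laminations as signed webs \cite{IK22}. Their main theorem in \cite{IK24} says that the action of $\bW$ is given by a local rule on the ends of a web, and they ask for a higher rank version in \cite[Section 8]{IK24}. In this paper, we describe the following for every $\g$:
\begin{itemize}
\item the local rule, and the orbits of the whole group $\bW$;
\item the position of the walls of $\bW$ relative to an arbitrary cluster;
\item the position of $\bW$ inside the cluster modular group $\Gamma$.
\end{itemize}
The last two descriptions are new also for $\fsl_3$. We call $(\Sigma,\g)$ \emph{admissible} unless $\Sigma$ is a once-punctured closed surface, or $\g=\fsl_2$ and $\Sigma$ is a thrice-punctured sphere.

\subsection{Weyl group action}
No web model is constructed here. Instead, we read off the ends of a lamination $\ell$ from its shear coordinates. For a simple root $\alpha_{p,s}$ at a puncture $p$, we define numbers $c_1(\ell),\dots,c_n(\ell)$ which count the signed ends in $n$ positions around $p$ (Definition \ref{def:ends}). They have a common sign, and their sum is $\langle\alpha_{p,s},\theta(\ell)\rangle$.

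\begin{introthm}[Theorems \ref{thm:local} and \ref{thm:orbits}]\label{intro:1}
Let $\g$ be any simple Lie algebra.
\begin{enumerate}
\item If $(\Sigma,\g)$ is admissible, the simple reflection $r_{p,s}$ reverses the sign of every end and acts on each end separately. Namely, in a suitable chart,
\[
r_{p,s}(\ell)=\ell+\sum_i c_i(\ell)\,u_i,\qquad c_i(r_{p,s}(\ell))=-c_i(\ell),
\]
where the $u_i$ are explicit integer vectors independent of $\ell$.
\item For every $\Sigma$, an element of $\bW$ fixes $\ell$ if and only if it fixes $\theta(\ell)$. Thus a lamination is the same as a lamination $\ell^+$ with dominant $\theta(\ell^+)$ together with a point of the orbit $\bW\theta(\ell^+)$.
\item For every $\Sigma$, there is a $\bW$-equivariant PL isomorphism
\[
\cL^x(\Sigma,\bQ)\cong\theta^{-1}(0)\times(\mathsf{P}^\vee_\bQ)^{\bP}
\]
with second component $\theta$. The action is trivial on the first factor and linear on the second.
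\end{enumerate}
\end{introthm}

\subsection{Walls and clusters}
A cluster variable $A$ on the moduli space of decorated local systems has a weight at each puncture. We write $\wt A$ for the tuple of these weights. In the $\fsl_2$-case, two compatible tagged arcs have opposite tags at a puncture only if they are the two taggings of one arc \cite{FST}. The same phenomenon holds in every type.

\begin{introthm}[Theorem \ref{thm:walls}]\label{intro:2}
Let $(\Sigma,\g)$ be admissible and let $\alpha$ be a root at a puncture. Suppose that $A$ and $B$ belong to one cluster and $\langle\wt A,\alpha^\vee\rangle>0>\langle\wt B,\alpha^\vee\rangle$. Then these two numbers are $1$ and $-1$, the reflection $r_\alpha$ exchanges $A$ and $B$, and it fixes all other variables of the cluster.
\end{introthm}

The corresponding statement for the lamination clusters of \cite{IK24} is Proposition \ref{prop:lam_walls}.

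\subsection{The Weyl group in the cluster modular group}
Let $\cL^a(\Sigma,\bQ)$ be the space of bounded $\g$-laminations, and let $\overline{\cL}{}^a(\Sigma,\bQ)$ be its quotient obtained by forgetting the peripheral loops around punctures. The Weyl group action is invisible on this quotient. Our last theorem says that this property characterizes it.

\begin{introthm}[Theorem \ref{thm:kernel}]\label{intro:3}
Suppose that $\partial\Sigma\neq\emptyset$. Then $\bW$ is the kernel of the action of $\Gamma$ on $\overline{\cL}{}^a(\Sigma,\bQ)$. Moreover $\Gamma=\bW\rtimes\Gamma_+$, where $\Gamma_+$ is the stabilizer of the dominant cone of weights. The group $\Gamma_+$ acts on weights by permutations of the punctures and Dynkin diagram automorphisms.
\end{introthm}

The assumption on the boundary cannot simply be dropped (Remark \ref{rem:closed}).

\subsection{Relation to the works of Goncharov--Shen and Inoue--Ishibashi--Oya}
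Our starting point is the realization of $r_{p,s}$ by mutations along an oriented cycle. It is due to Goncharov--Shen \cite{GS18} in type $A$, to Inoue--Ishibashi--Oya \cite{IIO} in the classical types, and to Goncharov--Shen \cite{GS19} in general. See also Inoue--Lam--Pylyavskyy \cite{ILP}. Birational formulas for these mutation sequences are known (\cite[Theorem 7.7]{GS18}, \cite{IIO}), and Theorem \ref{intro:1}(1) is a closed form of their tropicalization. The case of one end with no other contribution on the cycle is \cite[Lemma 10.10]{GS18}. The count of ends is a periodic form of the parenthesis rule for crystals, or of the Pitman transform \cite{BBO}. Parts (2) and (3) are short consequences which we have not found in the literature.

It is shown in \cite{IIO}, for the quivers considered there, that the Weyl group lies in the \emph{peripheral subgroup}, which acts trivially on the image of the ensemble map. Theorem \ref{intro:3} is a converse, in the version where the decorations on the boundary are retained.

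\subsection{Relation to the work of Fraser--Pylyavskyy}
Fraser--Pylyavskyy conjectured that, for $SL_k$, the weights of any cluster at a puncture form a basic multiset of pairwise compatible vectors \cite[Conjecture 5.4]{FP}. Their theory of dosps, the higher rank substitute for tags, is developed on the part of the exchange graph where this is true. The conjecture is also the premise of the comparison between dosps and signed webs in \cite[Section 7]{IK24}. We deduce it from Theorem \ref{intro:2}, for both versions of their moduli space (Corollary \ref{cor:FP}).

\subsection*{Organization of the paper}
Section \ref{sec:notation} fixes the notation, and Section \ref{sec:lam} lists the known results that we use. Theorems \ref{intro:1}, \ref{intro:2} and \ref{intro:3} are proved in Sections \ref{sec:Weyl}, \ref{sec:walls} and \ref{sec:kernel}, respectively. Section \ref{sec:discussion} records what is left open. Our conventions on cluster varieties are in Appendix \ref{sec:appendix}.

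\section{Notation}\label{sec:notation}

\subsection{Marked surfaces and their triangulations}
Throughout, $\Sigma$ is a connected compact oriented surface with finitely many marked points. The interior ones are the \emph{punctures}, forming a non-empty set $\bP$. Those on the boundary are the \emph{special points}, and each boundary component has at least one. By a \emph{triangulation} we mean an ideal triangulation without self-folded triangles. We assume that one exists. This excludes the once-punctured monogon and the spheres with at most two punctures.

\subsection{Notation from Lie theory}
Let $S$ be the vertex set of the Dynkin diagram of $\g$, with Dynkin involution $s\mapsto s^*$. Let $\mathsf{P}$ and $\mathsf{P}^\vee$ be the weight and coweight lattices. We take one copy of the root system for each puncture, and put
\[
\Lambda:=(\mathsf{P}_\bQ)^{\bP},\qquad \Lambda^\vee:=(\mathsf{P}^\vee_\bQ)^{\bP}=\Lambda^*.
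\]
A \emph{root} is a root $\alpha\in\Lambda$ of one of the copies. Its coroot is $\alpha^\vee\in\Lambda^\vee$ and its reflection is $r_\alpha\in\bW$. For $p\in\bP$ and $s\in S$, we have the simple root $\alpha_{p,s}$, the simple reflection $r_{p,s}$ and the fundamental weight $\varpi_{p,s}$. The $\varpi_{p,s}$ span the dominant cone $\Lambda_+$. A \emph{chamber} is a closed cone $w\Lambda_+$ with $w\in\bW$.

Each $\bW$-orbit in $\Lambda$ or $\Lambda^\vee$ has a unique dominant point, and the stabilizer of a point is generated by the reflections it contains \cite[Section 1.12]{Hum}.

\begin{lem}\label{lem:chamber}
If no coroot takes both a positive and a negative value on a finite set $F\subset\Lambda$, then $F$ lies in a chamber.
\end{lem}

\begin{proof}
Choose a chamber containing the sum of the elements of $F$. A coroot that is non-negative on this chamber is non-negative on the sum. Since it does not change sign on $F$, it is non-negative on $F$.
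\end{proof}

\section{Unbounded \texorpdfstring{$\g$}{g}-laminations}\label{sec:lam}

\subsection{Definition}
Let $G$ and $G'$ be the simply-connected and adjoint groups of $\g$. The moduli spaces $\A_{G,\Sigma}$ of decorated twisted local systems and $\X_{G',\Sigma}$ of framed local systems form a cluster ensemble \cite{FG06,GS19}. Its seeds have index set $I$ and unfrozen part $I_\uf$. For $\bA=\bZ,\bQ,\bR$, put
\[
\cL^x(\Sigma,\bA):=\X_{G',\Sigma}(\bA^T),\qquad \cL^a(\Sigma,\bA):=\A_{G,\Sigma}(\bA^T).
\]
Their elements are the \emph{unbounded} and the \emph{bounded} $\g$-laminations. Each seed gives shear coordinates $(x_i)_{i\in I_\uf}$ on $\cL^x$ and coordinates $(a_i)_{i\in I}$ on $\cL^a$.

The group $\bW$ acts on $\X_{G',\Sigma}$ by changing the framings at punctures. This action is positive \cite[Theorem 11.3]{GS15}, so it tropicalizes. The semisimple parts of the monodromies around punctures tropicalize to a $\bW$-equivariant map
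\[
\theta:\cL^x(\Sigma,\bA)\to(\mathsf{P}^\vee\otimes\bA)^{\bP}.
\]
It is linear in every chart, and surjective for $\bA=\bQ$. We call $\ell$ \emph{dominant} if $\theta(\ell)$ is.

Rescaling the decorations at punctures is a torus action on $\A_{G,\Sigma}$. Every cluster variable $A$ is homogeneous for it, of some weight $\wt A\in\mathsf{P}^{\bP}$. Tropically, $\xi\in\Lambda^\vee$ acts on $\cL^a(\Sigma,\bQ)$ by $a_i\mapsto a_i+\langle\wt A_i,\xi\rangle$ in every chart. For $\fsl_3$, this adds peripheral loops \cite[Section 4]{IK24}. We put
\[
\overline{\cL}{}^a(\Sigma,\bQ):=\cL^a(\Sigma,\bQ)/\Lambda^\vee.
\]

\subsection{The Goncharov--Shen action}

\begin{dfn}
A \emph{balanced cycle} in a seed is a subset $C=\{1,\dots,n\}\subset I_\uf$ with $n\geq2$, indexed modulo $n$, such that
\[
\ve_{ij}=\delta_{j,i+1}-\delta_{j,i-1}\quad(i,j\in C),\qquad \sum_{i\in C}\ve_{ji}=0\quad(j\in I).
\]
Its \emph{cycle mutation} is $\tau_C:=\mu_1\,(1\ 2)\,\mu_1$ if $n=2$. If $n\geq3$, it is $\tau_C:=\mu_k\,\tau_{C\setminus\{k\}}\,\mu_k$ for some $k\in C$.
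\end{dfn}

Here $C\setminus\{k\}$ is a balanced cycle in the mutated seed, as we shall see in the proof of Theorem \ref{thm:local}. That proof is valid for any choice of $k$. The mutation loop $\tau_C$ is conjugate to a transposition, so it is an involution.

We use the following results of \cite{GS18,IIO,GS19}. Assume that $(\Sigma,\g)$ is admissible.
\begin{enumerate}
\item[(G1)] The group $\bW$ acts on both moduli spaces as a subgroup of $\Gamma$. For each $(p,s)$, some seed has a balanced cycle $C$ such that
\[
r_{p,s}=\tau_C,\qquad\langle\alpha_{p,s},\theta\rangle=\sum_{i\in C}x_i.
\]
\item[(G2)] On $\A_{G,\Sigma}$, the reflection $r_{p,s}$ rescales the decoration at $p$ along $\alpha_s^\vee$ by a rational function $\cW_{p,s}$, the partial potential. For a homogeneous function $f$ and $w\in\bW$, we have
\[
r_{p,s}(f)=f\cdot\cW_{p,s}^{\langle\wt f,\alpha_{p,s}^\vee\rangle},\qquad\wt w(f)=w(\wt f).
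\]
\item[(G3)] In a seed associated with a triangulation, all weights are dominant. An edge with endpoints $m,m'$ carries one variable for each $s\in S$, of weight $\varpi_{m,s}+\varpi_{m',s^*}$. Here $\varpi_{m,s}:=0$ if $m$ is a special point.
\item[(G4)] In every seed, $\xi\mapsto(\langle\wt A_i,\xi\rangle)_{i\in I}$ is an isomorphism from $\Lambda^\vee$ onto
\[
\Bigl\{g\in\bQ^I\ \Bigm|\ g_j=0\ (j\notin I_\uf),\ \ \sum_j\ve_{ij}g_j=0\ (i\in I)\Bigr\}.
\]
\end{enumerate}
Statement (G4) is the description of the Casimirs in \cite{GS19}; see \cite[Appendix A]{IK24} for $\fsl_3$. The map takes values in the stated space because the cluster Poisson coordinates, including the frozen ones, do not depend on the decorations at punctures. The dimension of this space is the codimension of the image of the ensemble map. That image is cut out by the unipotency of the monodromies around punctures, so the codimension is $|S||\bP|$.

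\section{Weyl group action}\label{sec:Weyl}

\subsection{Ends of a lamination}
Fix a balanced cycle $C$, and identify a lamination with its coordinate vector $x=\sum x_je_j\in\bA^{I_\uf}$. Put $\kappa(x):=\sum_{i\in C}x_i$. We call the position between the vertices $i$ and $i+1$ the \emph{gap} $i$. Define \emph{heights} $h_i$ $(i\in\bZ)$, up to a common constant, by $h_i-h_{i-1}=x_i$. Then $h_{i+n}=h_i+\kappa(x)$.

\begin{dfn}\label{def:ends}
The \emph{signed number of ends} of $x$ in the gap $i$ is
\[
c_i(x):=\begin{cases}
\displaystyle\min_{t>i}h_t-\min_{t\geq i}h_t&\text{if }\kappa(x)\geq0,\\[2mm]
\displaystyle\min_{t\leq i}h_t-\min_{t<i}h_t&\text{if }\kappa(x)\leq0.
\end{cases}
\]
\end{dfn}

The $c_i$ are $n$-periodic. Each is zero or has the sign of $\kappa$, and their sum over a period is $\kappa$. In particular they all vanish if $\kappa=0$.

For integral $x$, place $x_i$ opening parentheses at the vertex $i$ if $x_i>0$, and $-x_i$ closing ones if $x_i<0$. Match them cyclically. The positive ends in the gap $i$ are the unmatched opening parentheses at $i+1$. The negative ends are the unmatched closing parentheses at $i$.

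For $j\notin C$, the balancing condition allows us to define integers $m_{j,i}$ $(i\in\bZ/n)$ by
\[
m_{j,i}-m_{j,i-1}=\ve_{ji},\qquad\min_im_{j,i}=0.
\]
To the gap $i$ we attach the vector
\[
u_i:=-e_i-e_{i+1}+\sum_{j\in I_\uf\setminus C}m_{j,i}\,e_j.
\]

\subsection{The local rule}

\begin{thm}\label{thm:local}
For every balanced cycle $C$ and every $x\in\bA^{I_\uf}$, we have
\[
\tau_C(x)=x+\sum_{i\in\bZ/n}c_i(x)\,u_i,\qquad c_i(\tau_C(x))=-c_i(x).
\]
By \textup{(G1)}, this describes $r_{p,s}$ for every admissible $(\Sigma,\g)$.
\end{thm}

\begin{proof}
Put $R(x):=x+\sum c_i(x)u_i$. In Steps 1--3, we assume $\kappa(x)\geq0$ and write $y:=R(x)$ and $M_i:=\min_{t\geq i}h_t$. Thus
\[
M_i=\min(h_i,M_{i+1}),\qquad c_i=M_{i+1}-M_i=[M_{i+1}-h_i]_+.
\]

\emph{Step 1: $c_i(y)=-c_i(x)$.} For $i\in C$, we have $y_i=x_i-c_{i-1}-c_i$. Hence $\kappa(y)=-\kappa(x)$, and the heights of $y$ are
\[
\tilde h_i=h_i-M_i-M_{i+1}=[h_i-M_{i+1}]_+-M_{i+1}.
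\]
As $M$ is non-decreasing, $\tilde h_t\geq-M_{i+1}$ for all $t\leq i$. The set of $t$ with $h_t\leq M_{t+1}$ is non-empty and $n$-periodic, so it has a largest element $t\leq i$. For this $t$, we have $M_{t+1}=M_{t+2}=\dots=M_{i+1}$, and so $\tilde h_t=-M_{i+1}$. Therefore $\min_{t\leq i}\tilde h_t=-M_{i+1}$. This gives $c_i(y)=-M_{i+1}+M_i=-c_i(x)$.

\emph{Step 2: $\tau_C(x)=R(x)$ for $n=2$.} By \eqref{eq:xmut}, $\tau_C$ sends $(x_1,x_2)$ to $(-x_2,-x_1)$. For $j\notin C$, it adds to $x_j$ the number
\[
[-\ve_{j1}]_+\bigl([x_1]_+-[-x_2]_+\bigr)+[\ve_{j1}]_+\bigl([x_2]_+-[-x_1]_+\bigr).
\]
Since $x_1+x_2\geq0$, the two expressions in parentheses equal $c_0=[\min(x_1,\kappa)]_+$ and $c_1=[\min(x_2,\kappa)]_+$. Their coefficients are $m_{j,0}$ and $m_{j,1}$. Also $(-x_2,-x_1)=(x_1-\kappa,x_2-\kappa)$. So $\tau_C(x)=R(x)$.

\emph{Step 3: $\tau_C(x)=R(x)$ for $n\geq3$.} Mutate at $k\in C$, and mark the data of $C\setminus\{k\}$ in the new seed by primes. The gaps $k-1$ and $k$ merge into a single gap, which we denote by $*$. By induction on $n$, it suffices to prove
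\begin{equation}\label{eq:commute}
\mu_k(y)=\mu_k(x)+\sum_ic'_i\,u'_i.
\end{equation}

First we compute $u'_i$. The mutation increases $\ve_{k-1,k+1}$ by one. For $j\notin C$, it gives
\[
\ve'_{j,k-1}=\ve_{j,k-1}-[-\ve_{jk}]_+,\qquad\ve'_{j,k+1}=\ve_{j,k+1}+[\ve_{jk}]_+,
\]
and leaves the other $\ve_{ji}$ with $i\in C\setminus\{k\}$ unchanged. Moreover $\ve'_{k,k-1}=1$ and $\ve'_{k,k+1}=-1$. Thus $C\setminus\{k\}$ is a balanced cycle, with
\[
m'_{j,*}=\min(m_{j,k-1},m_{j,k})\quad(j\notin C),\qquad m'_{k,*}=1.
\]
At every other gap, $m'_{j,i}=m_{j,i}$ and $m'_{k,i}=0$. It follows that $u'_i=u_i$ for $i\neq*$, that $(u'_*)_k=1$, and that
\begin{equation}\label{eq:u}
(u'_*)_j=(u_{k-1})_j-[-\ve_{jk}]_+=(u_k)_j-[\ve_{jk}]_+\qquad(j\neq k).
\end{equation}
For $j=k\pm1$, all three terms in \eqref{eq:u} equal $-1$.

Next we compute $c'_i$. We have $x'_{k-1}=x_{k-1}-[-x_k]_+$ and $x'_{k+1}=x_{k+1}+[x_k]_+$, while the remaining coordinates on $C\setminus\{k\}$ do not change. So $\kappa$ is preserved. The new heights arise by replacing the pair $h_{k-1},h_k$, in each period, by its minimum. Hence $c'_*=c_{k-1}+c_k$, and $c'_i=c_i$ for $i\neq*$.

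Finally, $y_k=x_k-c_{k-1}-c_k$ satisfies
\begin{equation}\label{eq:y}
[y_k]_+=[x_k]_+-c_{k-1},\qquad[-y_k]_+=[-x_k]_++c_k.
\end{equation}
Indeed, if $c_k>0$, then $M_k=h_k$ and so $c_{k-1}=[x_k]_+$. If $c_k=0$, then \eqref{eq:y} follows from $0\leq c_{k-1}\leq[x_k]_+$.

By \eqref{eq:xmut} and \eqref{eq:y}, for $j\neq k$ we get
\[
\mu_k(y)_j=\mu_k(x)_j+\sum_ic_i(u_i)_j-[-\ve_{jk}]_+c_{k-1}-[\ve_{jk}]_+c_k.
\]
By \eqref{eq:u}, this is the $j$-th coordinate of \eqref{eq:commute}. The $k$-th coordinate reads $-y_k=-x_k+c'_*$, which also holds.

\emph{Step 4: the case $\kappa(x)\leq0$.} For $n=2$, we have $\kappa\circ\tau_C=-\kappa$ on the whole space. The mutations in Step 3 preserve $\kappa$, so the same is true for all $n$. Hence $z:=\tau_C(x)$ has $\kappa(z)\geq0$, and $x=\tau_C(z)=R(z)$. By Step 1, $c_i(x)=-c_i(z)$. Therefore $z=x-\sum c_i(z)u_i=R(x)$.
\end{proof}

\begin{ex}
Let $\g=\fsl_3$ and let $\Sigma$ be the once-punctured digon. With the labeling of \cite[Section 4]{IK24}, the unfrozen arrows are
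\[
3\to4\to5\to6\to3,\qquad1\to6\to2\to4\to1.
\]
The cycles for $s=1$ and $s=2$ are $\{3,4,5,6\}$ and $\{1,2\}$. The theorem gives
\[
e_1\ \overset{r_{p,2}}{\longmapsto}\ e_6-e_2\ \overset{r_{p,1}}{\longmapsto}\ -e_5.
\]
In the classification of \cite{IK24}, these are an arc entering $p$ with sign $+$, the same arc with its end forked into two ends of opposite signs, and the arc with sign $-$. We thus recover the local rule of \cite{IK24} for incoming ends.
\end{ex}

\subsection{Orbits}
In this subsection, admissibility is not assumed.

\begin{thm}\label{thm:orbits}
\begin{enumerate}
\item For $\ell\in\cL^x(\Sigma,\bA)$, the stabilizers of $\ell$ and $\theta(\ell)$ in $\bW$ coincide.
\item The orbit of $\ell$ contains a unique dominant lamination $\ell^+$. The map $\ell\mapsto(\ell^+,\theta(\ell))$ is a bijection onto the set of pairs $(\ell^+,\lambda)$ with $\ell^+$ dominant and $\lambda\in\bW\theta(\ell^+)$. Under it, $w\in\bW$ acts by $(\ell^+,\lambda)\mapsto(\ell^+,w\lambda)$.
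\item Fix a chart, and a section $\sigma$ of $\theta$ that is linear in this chart. Then
\[
\cL^x(\Sigma,\bQ)\to\theta^{-1}(0)\times\Lambda^\vee,\qquad\ell\mapsto\bigl(\ell^+-\sigma\theta(\ell^+),\ \theta(\ell)\bigr)
\]
is a $\bW$-equivariant PL isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
(1) One inclusion is the equivariance of $\theta$. The stabilizer of $\theta(\ell)$ is generated by reflections, each of which is conjugate to a simple one. So it suffices to show that $r_{p,s}$ fixes every $\ell$ with $\langle\alpha_{p,s},\theta(\ell)\rangle=0$.

In the admissible case, all $c_i(\ell)$ vanish, and Theorem \ref{thm:local} applies. For $\fsl_2$ on the thrice-punctured sphere, $\theta$ is injective and there is nothing to prove.

Let $\Sigma$ be closed with a single puncture $p$. Its genus is positive, so it has a connected unramified double cover. This cover has two punctures $p',p''$ and is admissible. (A double cover of a quiver serves a similar purpose in \cite{Choi}.) Lift a triangulation and its seed to the cover. The pull-back of framed local systems then repeats each coordinate twice. It intertwines $r_{p,s}$ with $r_{p',s}r_{p'',s}$, and the monodromies at $p'$ and $p''$ are those at $p$. Its tropicalization is injective, so the claim for the cover implies the claim for $\Sigma$.

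(2) By (1), $\theta$ maps the orbit of $\ell$ bijectively onto the orbit of $\theta(\ell)$. The latter has a unique dominant point. All the assertions follow.

(3) The inverse sends $(\ell_0,\lambda)$ to $w(\ell_0+\sigma(\lambda^+))$, where $\lambda=w\lambda^+$ with $\lambda^+$ dominant. By (1), this does not depend on the choice of $w$. Over each closed Weyl chamber, both maps are composites of a linear map and the action of one element of $\bW$. Hence they are PL.
\end{proof}

\section{Walls and clusters}\label{sec:walls}
In this section, $(\Sigma,\g)$ is admissible.

\subsection{Lamination clusters}
The \emph{lamination cluster} of a seed consists of the laminations $\ell_i$ $(i\in I_\uf)$ with $x_j(\ell_i)=\delta_{ij}$.

\begin{prop}\label{prop:lam_walls}
Let $\alpha$ be a root, and suppose that $\langle\alpha,\theta(\ell_i)\rangle>0>\langle\alpha,\theta(\ell_j)\rangle$. Then $\langle\alpha,\theta\rangle=x_i-x_j$. The reflection $r_\alpha$ exchanges $\ell_i$ and $\ell_j$, and fixes the other members of the lamination cluster.
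\end{prop}

\begin{proof}
By Theorem \ref{thm:orbits}, the fixed set of $r_\alpha$ is the hyperplane $\langle\alpha,\theta\rangle=0$. By assumption, it meets the interior of the cone spanned by the lamination cluster. So $r_\alpha$ acts on this cone by a permutation of the coordinates, by (C2) in Appendix \ref{sec:appendix}.

A permutation that fixes a hyperplane pointwise is a transposition or the identity, and $r_\alpha$ moves $\ell_i$ and $\ell_j$. Thus it is $(i\ j)$, and $\langle\alpha,\theta\rangle=c(x_i-x_j)$ for a positive integer $c$. By (G1) and equivariance, $\langle\alpha,\theta\rangle$ takes the value $1$ on some integral lamination. Hence $c=1$.
\end{proof}

\subsection{Weights of cluster variables}
For cluster variables, we give a separate proof which uses less of the structure.

\begin{thm}\label{thm:walls}
Let $\alpha$ be a root. Let $A$ and $B$ be variables of a cluster $\mathbf{A}$ with $\langle\wt A,\alpha^\vee\rangle>0>\langle\wt B,\alpha^\vee\rangle$. Then
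\[
r_\alpha(A)=B,\qquad\langle\wt A,\alpha^\vee\rangle=1,\qquad\wt B=\wt A-\alpha.
\]
Every other $D\in\mathbf{A}$ satisfies $\langle\wt D,\alpha^\vee\rangle=0$ and $r_\alpha(D)=D$.
\end{thm}

\begin{proof}
Write $\alpha=w\alpha_{p,s}$, and put $\cW:=w(\cW_{p,s})$. Since $r_\alpha=wr_{p,s}w^{-1}$, (G2) gives
\begin{equation}\label{eq:rescale}
r_\alpha(f)=f\cdot\cW^{\langle\wt f,\alpha^\vee\rangle}
\end{equation}
for every homogeneous $f$. Put $a:=\langle\wt A,\alpha^\vee\rangle$ and $b:=-\langle\wt B,\alpha^\vee\rangle$. These are positive integers. Eliminating $\cW$, we obtain
\begin{equation}\label{eq:key}
r_\alpha(A)^b\,r_\alpha(B)^a=A^bB^a.
\end{equation}

Both $r_\alpha(A)$ and $r_\alpha(B)$ are cluster variables, so they lie in $\bZ[\mathbf{A}^{\pm1}]$. By \eqref{eq:key}, they are units of this ring. By Lemma \ref{lem:monomial}, they belong to $\mathbf{A}$. The elements of $\mathbf{A}$ are algebraically independent, so \eqref{eq:key} forces $\{r_\alpha(A),r_\alpha(B)\}=\{A,B\}$. As $r_\alpha$ moves $\wt A$, we conclude that $r_\alpha(A)=B$.

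Now \eqref{eq:rescale} says $B/A=\cW^a$. The left-hand side has a simple zero along $B=0$ in the affine space with coordinates $\mathbf{A}$. Hence $a=1$, and $\wt B=r_\alpha(\wt A)=\wt A-\alpha$.

Let $D\in\mathbf{A}$. If $\langle\wt D,\alpha^\vee\rangle<0$, the same argument for the pair $(A,D)$ gives $D=r_\alpha(A)=B$. If $\langle\wt D,\alpha^\vee\rangle>0$, the pair $(D,B)$ gives $D=A$. In the remaining case, $r_\alpha(D)=D$ by \eqref{eq:rescale}.
\end{proof}

\begin{rem}\label{rem:axioms}
The proof applies to any cluster algebra of geometric type with homogeneous cluster variables, on which $\bW$ acts by cluster automorphisms satisfying (G2).
\end{rem}

\subsection{The conjecture of Fraser--Pylyavskyy}
The \emph{$P$-cluster} of a cluster at $p$ is the multiset of the $p$-components of its weights. Following \cite[Section 5]{FP}, two weights are \emph{root-conjugate} if they differ by a root $\alpha$ and are exchanged by $r_\alpha$. They are \emph{compatible} if they are root-conjugate or lie in a common closed Weyl chamber. A multiset is \emph{basic} if each member that is root-conjugate to another member has multiplicity one.

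\begin{cor}\label{cor:FP}
For every admissible $(\Sigma,\g)$, every $P$-cluster is a basic multiset of pairwise compatible weights. The same holds for the cluster algebras of $SL_k$ considered in \cite{FP}, including the Grassmannian version and the once-punctured closed surfaces. Thus \cite[Conjecture 5.4]{FP} is true.
\end{cor}

\begin{proof}
Suppose that two members of a $P$-cluster lie in no common closed chamber. By Lemma \ref{lem:chamber}, some coroot at $p$ is positive on one and negative on the other. By Theorem \ref{thm:walls}, they are root-conjugate.

Suppose that $\lambda$ and $r_\alpha\lambda=\lambda-\alpha$ both occur. Then $\alpha^\vee$ takes the values $1$ and $-1$ on them. By Theorem \ref{thm:walls}, only one variable of the cluster has each of these values. So the multiset is basic.

For $k\geq3$, the Goncharov--Shen action is a cluster action also on the Grassmannian version and on once-punctured closed surfaces \cite[Section 4]{FP}. So Remark \ref{rem:axioms} applies. For $k=2$, the statement is contained in the description of clusters by tagged triangulations \cite{FST}.
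\end{proof}

In the language of \cite{FP}, the good part of the exchange graph is the whole graph. Hence every cluster has a dosp at every puncture, and the results of \cite[Sections 6 and 7]{FP} on the good part apply to all clusters.

\section{The Weyl group in the cluster modular group}\label{sec:kernel}
In this section, we assume $\partial\Sigma\neq\emptyset$. In particular $(\Sigma,\g)$ is admissible.

Let $\phi\in\Gamma$. A cluster and its image under $\phi$ have the same exchange matrix. By (G4), there is therefore a unique $\phi_\Lambda\in GL(\Lambda)$ such that
\[
\wt\phi(f)=\phi_\Lambda(\wt f)
\]
for all homogeneous $f$. In particular, $\Gamma$ normalizes the action of $\Lambda^\vee$ on $\cL^a(\Sigma,\bQ)$, and so acts on $\overline{\cL}{}^a(\Sigma,\bQ)$. Put
\[
\Gamma_+:=\{\phi\in\Gamma\mid\phi_\Lambda(\Lambda_+)=\Lambda_+\}.
\]

\subsection{A convenient cluster}

\begin{lem}\label{lem:cluster}
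There is a cluster $\mathbf{A}=(A_i)_{i\in I}$ with the following properties.
\begin{enumerate}
\item[(a)] All $\wt A_i$ are dominant, and every $\varpi_{p,s}$ occurs among them.
\item[(b)] Every non-zero $\xi\in\Lambda^\vee$ takes the same non-zero value on $\wt A_i$ for two different indices $i$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct a triangulation and an ordering of $\bP$ such that each puncture has two distinct edges: one to a special point, and one to a special point or an earlier puncture.

Take a once-punctured digon, with the puncture joined to both vertices. Gluing one of its sides to a boundary interval adds a puncture of the required kind, and does not otherwise change the marked surface. So it suffices to give a starting triangulation. If $\Sigma$ is not a disk with one or two special points, start from a triangulation of $\Sigma$ with its punctures forgotten. For a disk with two special points, start from the once-punctured digon. For a disk with one special point $m$, start from the twice-punctured monogon. There we join the first puncture $p_1$ to $m$ by two arcs that enclose the second puncture $p_2$, and join $p_2$ to $m$ and to $p_1$.

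Let $\mathbf{A}$ be a cluster associated with the resulting triangulation. Then (a) follows from (G3). For (b), let $p$ be the first puncture such that $\langle\varpi_{p,s},\xi\rangle\neq0$ for some $s$. By (G3), each of the two edges at $p$ carries a variable on whose weight $\xi$ takes this value.
\end{proof}

We fix this cluster $\mathbf{A}$ for the rest of the section.

\begin{lem}\label{lem:product}
We have $\Gamma=\bW\,\Gamma_+$ and $\bW\cap\Gamma_+=1$.
\end{lem}

\begin{proof}
Let $\phi\in\Gamma$. Suppose that a coroot $\alpha^\vee$ takes both signs on the weights of the cluster $\phi(\mathbf{A})$. By Theorem \ref{thm:walls}, the functional $\alpha^\vee\circ\phi_\Lambda$ takes on the weights of $\mathbf{A}$ the values $1$ and $-1$ once each, and is otherwise zero. This contradicts (b). By Lemma \ref{lem:chamber}, the weights of $\phi(\mathbf{A})$ thus lie in a chamber. By (a), so does $\phi_\Lambda(\Lambda_+)$.

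Choose $w\in\bW$ such that $\psi:=w^{-1}\phi$ satisfies $\psi_\Lambda(\Lambda_+)\subset\Lambda_+$. The same argument shows that $\psi_\Lambda^{-1}(\Lambda_+)$ lies in a chamber. It contains $\Lambda_+$, so it equals $\Lambda_+$. Hence $\psi\in\Gamma_+$. The second assertion holds because $\bW$ acts freely on the set of chambers.
\end{proof}

\subsection{The kernel of the action on bounded laminations}

\begin{thm}\label{thm:kernel}
\begin{enumerate}
\item The kernel of the action of $\Gamma$ on $\overline{\cL}{}^a(\Sigma,\bQ)$ is $\bW$.
\item The subgroup $\bW$ is normal, and $\Gamma=\bW\rtimes\Gamma_+$.
\item For $\phi\in\Gamma_+$, the map $\phi_\Lambda$ permutes the $\varpi_{p,s}$ by an automorphism of the disjoint union of $|\bP|$ Dynkin diagrams of $\g$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The tropicalizations of the Laurent monomials of weight zero in $\mathbf{A}$ separate the points of $\overline{\cL}{}^a(\Sigma,\bQ)$. By (G2), these monomials are $\bW$-invariant. So $\bW$ lies in the kernel. By Lemma \ref{lem:product}, it remains to show that an element $\phi\in\Gamma_+$ of the kernel is trivial.

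Let $f$ be a subtraction-free homogeneous function. If $\wt f=0$, then $f^T$ descends to $\overline{\cL}{}^a(\Sigma,\bQ)$, and so $\phi(f)^T=f^T$. Applying this to ratios, we see that in general
\[
\delta_\lambda:=\phi(f)^T-f^T
\]
depends only on $\lambda=\wt f$. Note that $\delta_0=0$.

Fix $i\in I$, and put $\lambda:=\wt A_i$. The weight $\phi_\Lambda(\lambda)=\wt\phi(A_i)$ is integral and dominant. By (a), it is the weight of a monomial $B$ in $\mathbf{A}$ with non-negative exponents. Then $\phi^{-1}(B)$ has weight $\lambda$. Computing $\delta_\lambda$ with $f=A_i$ and with $f=\phi^{-1}(B)$, we get
\begin{equation}\label{eq:convex}
\phi(A_i)^T-a_i=B^T-\phi^{-1}(B)^T.
\end{equation}
By (C1), $\phi(A_i)$ and $\phi^{-1}(B)$ are Laurent polynomials in $\mathbf{A}$ with positive coefficients. Their tropicalizations are therefore convex in the coordinates $(a_j)$, while $a_i$ and $B^T$ are linear. So the left-hand side of \eqref{eq:convex} is convex and the right-hand side is concave. Hence $\phi(A_i)^T$ is linear, which means that $\phi(A_i)$ has a single term.

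By Lemma \ref{lem:monomial}, either $\phi(A_i)\in\mathbf{A}$ or $\phi(A_i)=2/A_k$ for some $k$. In the second case, $\phi_\Lambda(\lambda)=-\wt A_k$ is both dominant and anti-dominant, so $\lambda=0$. Then $-a_k-a_i=\delta_0=0$ identically, which is absurd. Thus $\phi(A_i)=A_{\pi(i)}$ for a permutation $\pi$ of $I$.

Suppose that $\pi(i)\neq i$ for some $i$. A Laurent monomial $\prod A_j^{n_j}$ of weight zero has the same tropicalization as its image under $\phi$, so $n_i=n_{\pi(i)}$. Hence the functional $n\mapsto n_i-n_{\pi(i)}$ on $\bQ^I$ factors through the map $n\mapsto\sum n_j\wt A_j\in\Lambda$. We obtain $\xi\in\Lambda^\vee$ which is $1$ on $\wt A_i$, is $-1$ on $\wt A_{\pi(i)}$, and is zero on the other $\wt A_j$. This contradicts (b). So $\phi$ fixes every variable of $\mathbf{A}$, and $\phi=1$.

(2) This follows from (1) and Lemma \ref{lem:product}.

(3) By (a), the weights of the cluster variables generate the lattice $\mathsf{P}^{\bP}$. So $\phi_\Lambda$ preserves this lattice as well as $\Lambda_+$, and therefore permutes the fundamental weights. Let $\phi_\Lambda(\varpi_{p,s})=\varpi_{q,t}$. By (2), $\phi_\Lambda r_{p,s}\phi_\Lambda^{-1}$ is a non-trivial element of $\bW$. It fixes all fundamental weights other than $\varpi_{q,t}$, so it is $r_{q,t}$. Since $\alpha_{p,s}=\varpi_{p,s}-r_{p,s}\varpi_{p,s}$, we get $\phi_\Lambda(\alpha_{p,s})=\alpha_{q,t}$. Thus the permutation preserves the Cartan matrix.
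\end{proof}

\begin{rem}\label{rem:closed}
Statement (1) can fail for closed surfaces. Take $\g=\fsl_2$ and the four-punctured sphere, triangulated as a tetrahedron. Opposite edges have equal rows in the exchange matrix, so the transposition of $A_{12}$ and $A_{34}$ belongs to $\Gamma$. The Laurent monomials of weight zero are generated by the ratios of $A_{12}A_{34}$, $A_{13}A_{24}$ and $A_{14}A_{23}$, so this transposition lies in the kernel. It sends the weight $(1,1,0,0)$ to $(0,0,1,1)$, and hence is not in $\bW$.
\end{rem}

\section{A brief discussion on remaining problems}\label{sec:discussion}
The following questions are not settled here.

\begin{enumerate}
\item For general $\g$, our laminations are tropical points. Their realization by signed $\g$-webs, proposed in \cite[Section 8]{IK24}, is not carried out. By Theorem \ref{thm:orbits}, a model for the dominant laminations would extend uniquely to a $\bW$-equivariant model for all laminations.
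\item Theorem \ref{thm:walls} shows that two distinct cluster variables $A$ and $r_\alpha(A)$ can share a cluster only if $\langle\wt A,\alpha^\vee\rangle=\pm1$. We do not know whether this condition is sufficient.
\item For once-punctured closed surfaces outside type $A$, Theorem \ref{thm:walls} is obtained only if $\bW$ acts by cluster transformations. For closed surfaces, we have not determined the kernel in Theorem \ref{thm:kernel}.
\end{enumerate}

\appendix
\section{Cluster varieties}\label{sec:appendix}

We follow the conventions of \cite[Appendix A]{IK24}, but allow the exchange matrix $\ve=(\ve_{ij})_{i,j\in I}$ to be skew-symmetrizable. A cluster includes its frozen variables. Put $[u]_+:=\max(u,0)$. The mutation at $k\in I_\uf$ is given by
\[
A_kA'_k=\prod_jA_j^{[\ve_{kj}]_+}+\prod_jA_j^{[-\ve_{kj}]_+}.
\]
It changes the signs of the $k$-th row and column of $\ve$, and for $i,j\neq k$ it gives
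\[
\ve'_{ij}=\ve_{ij}+[\ve_{ik}]_+[\ve_{kj}]_+-[-\ve_{ik}]_+[-\ve_{kj}]_+.
\]
We use the max-plus semifield $\bA^T$, and write $f^T$ for the tropicalization of a subtraction-free function $f$. The shear coordinates mutate by
\begin{equation}\label{eq:xmut}
x'_k=-x_k,\qquad x'_j=x_j+[-\ve_{jk}]_+[x_k]_+-[\ve_{jk}]_+[-x_k]_+\quad(j\neq k).
\end{equation}

The \emph{cluster modular group} $\Gamma$ consists of the sequences of mutations and permutations that preserve the exchange matrix, modulo those that fix all cluster variables. It acts faithfully on the function field of the cluster $\A$-variety, permuting the clusters. It also acts on the tropical spaces, and $\phi(f)^T(\phi(a))=f^T(a)$.

We use two standard theorems.
\begin{enumerate}
\item[(C1)] In any cluster, every cluster variable is a Laurent polynomial with positive integer coefficients, in which the frozen variables have non-negative exponents (\cite[Proposition 11.2]{FZ}, \cite[Theorem 4.10]{GHKK}).
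\item[(C2)] The cones $\{x_i\geq0\text{ for all }i\in I_\uf\}$ of the seeds form a simplicial fan \cite[Theorem 2.13]{GHKK}. If two of them share an interior point, they coincide, and their coordinates agree on this cone up to a permutation.
\end{enumerate}

The next lemma is well known. We include a proof since our exchange matrices do not have full rank.

\begin{lem}\label{lem:monomial}
Let $Z$ be a cluster variable whose Laurent expansion in a cluster $\mathbf{A}$ has a single term. Then either $Z\in\mathbf{A}$, or $Z=2/A_k$ for an unfrozen index $k$ whose row in $\ve$ is zero.
\end{lem}

\begin{proof}
An unfrozen index $k$ with zero row keeps this property under all mutations, and does not interact with the other indices. The only variables attached to it are $A_k$ and $2/A_k$. We may therefore delete all such indices. Then every exchange binomial, in every seed, has two distinct terms.

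Write $Z=c\prod A_i^{n_i}$ with $c$ a positive integer. We claim that all $n_i\geq0$. For frozen $i$, this is (C1). If $n_k<0$ for an unfrozen $k$, then the expansion of $Z$ in the adjacent cluster $\mu_k(\mathbf{A})$ has the exchange binomial in its denominator, contrary to (C1).

Let $\mathbf{A}'$ be a cluster containing $Z$. The number $c$ and each $A_i$ with $n_i>0$ divide $Z$ in $\bZ[\mathbf{A}'^{\pm1}]$, so they are units there. Thus $c=1$, and each such $A_i$ is a non-constant Laurent monomial in $\mathbf{A}'$. Its exponents are non-negative, by the claim applied to $\mathbf{A}'$. Since the product of these monomials is the single variable $Z$, there is exactly one factor, and it equals $Z$.
\end{proof}

\begin{thebibliography}{GHKK18}

\bibitem[BBO05]{BBO}
P. Biane, P. Bougerol and N. O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. \textbf{130} (2005), 127--167.

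\bibitem[Cho26]{Choi}
W. Choi, \emph{Birational Weyl group action on the symplectic groupoid and cluster algebras}, arXiv:2601.18636.

\bibitem[FG06]{FG06}
V. V. Fock and A. B. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[FP23]{FP}
C. Fraser and P. Pylyavskyy, \emph{Tensor diagrams and cluster combinatorics at punctures}, Adv. Math. \textbf{412} (2023); arXiv:2107.13069.

\bibitem[FST08]{FST}
S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. I. Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem[FZ03]{FZ}
S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154} (2003), 63--121.

\bibitem[GHKK18]{GHKK}
M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

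\bibitem[GS15]{GS15}
A. B. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. \textbf{202} (2015), 487--633; arXiv:1309.5922.

\bibitem[GS18]{GS18}
A. B. Goncharov and L. Shen, \emph{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. \textbf{327} (2018), 225--348; arXiv:1602.06479.

\bibitem[GS19]{GS19}
A. B. Goncharov and L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem[Hum90]{Hum}
J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[IIO21]{IIO}
R. Inoue, T. Ishibashi and H. Oya, \emph{Cluster realizations of Weyl groups and higher Teichm\"uller theory}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No. 37.

\bibitem[IK22]{IK22}
T. Ishibashi and S. Kano, \emph{Unbounded $\fsl_3$-laminations and their shear coordinates}, arXiv:2204.08947.

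\bibitem[IK24]{IK24}
T. Ishibashi and S. Kano, \emph{Unbounded $\fsl_3$-laminations around punctures}, arXiv:2404.18236.

\bibitem[ILP19]{ILP}
R. Inoue, T. Lam and P. Pylyavskyy, \emph{On the cluster nature and quantization of geometric $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{55} (2019), 25--78.

\end{thebibliography}

\end{document}
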